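\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{defi}{Definition}[section]
\newtheorem*{known}{Theorem}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Beyond the accumulation of eco-evolutionary cycles\\ in a matching type predator-prey model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

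\begin{abstract}
We consider the individual-based predator-prey model with two matching types and power law mutation rates of Costa, Czuppon and Forien. Their limit theorem on the $\log K$ time scale stops at a finite time where invasions accumulate, and they could go further only after making competition depend on the types. We treat the original model. We prove that their limit theorem extends to all times, and that after the accumulation point the four populations stay near the coexistence equilibrium for an exponentially long time. This equilibrium is a weak focus, so that the cycles fade slowly: a time $t$ after the accumulation point, their squared amplitude is equivalent to $1/(\Lambda t)$ for an explicit constant $\Lambda$. On a polynomial time scale, the squared amplitude converges to a process coming down from infinity. Finally, we identify the size and the law of the oscillations that remain in the long run. They are larger than the usual Gaussian fluctuations, and their law changes when the mutation probability crosses the inverse square root of the size of the scarcer species.
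\end{abstract}

\section{Introduction}

In matching-allele models of coevolution, each type of predator or parasite exploits a single type of prey or host. Selection favours the prey whose predator is rare, and the type frequencies oscillate. Costa, Czuppon and Forien \cite{CCF} recently studied an individual-based model of this kind, with two types per species, logistic competition, and mutation probabilities that are negative powers of the carrying capacity $K$. This mutation regime goes back to \cite{DM} and was developed in \cite{BCS,CMT,CKS}. On the time scale $\log K$, the logarithms of the population sizes converge to piecewise affine functions, whose slopes change at each invasion.

When the four types can coexist, the invasion times accumulate at a finite time $\tau_*$, and the main theorem of \cite{CCF} only covers times smaller than $\tau_*$. Its authors expect coexistence afterwards. They prove it for a modified model, in which competition is strictly stronger within types than between types, and leave the original model open \cite[Sections 4.2 and 6]{CCF}. The obstacle is that the derivative of the Lyapunov function controls the total size of each species, but not the type frequencies.

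In this article, we settle this question, and then follow the original model up to exponentially long times. The Jacobian matrix at the coexistence equilibrium has two purely imaginary eigenvalues for all values of the parameters, and this shapes the dynamics after $\tau_*$. The oscillations first decay algebraically, so that their amplitude is of order $(\log K)^{-1/2}$ on the $\log K$ time scale. Mutations or demographic noise take over on a polynomial time scale. If both species have sizes of order $K$ and mutate with probability $K^{-\nu}$, the final amplitude is of order $K^{-(1-\nu)/2}$ for $\nu<1/2$ and of order $K^{-1/4}$ for $\nu\ge1/2$. Except for the identification of the coexistence time with $\tau_*\log K$, our results do not rely on the limit theorem of \cite{CCF}. They hold in the whole coexistence region, for any asymmetric initial state in which both species are macroscopic.

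Several of our tools are classical. We use Volterra's Lyapunov function, as in \cite{CCF}, with a uniform version of LaSalle's invariance argument (see \cite{HS}), and the normal form method for weak foci (see \cite{Kuz}). The control of exit times through the exponential of a Lyapunov function is in the spirit of \cite[Appendix B.1]{CCF}. Critical fluctuations at a Hopf point were obtained by Dai Pra and Tovazzi \cite{DT} for Curie-Weiss models, and by Aleandri and Dai Pra \cite{AD} for small Brownian perturbations of differential equations. When mutations are negligible, our limiting diffusion is the square of their radial process, and our averaging argument follows the same martingale approach. These works start the process at the scale of the fluctuations. Here we must start it near the boundary of the state space, with two population scales and a mutational damping. The amplification of noise-induced cycles when mutations are rare was described by Mobilia \cite{Mob} for rock-paper-scissors games.

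The main new step is to control the process through the whole sequence of invasions at once, without couplings with branching processes. In particular, we show that it cannot reach the equilibrium along the invariant plane where both types are equally frequent, on which there are no such oscillations.

\section{The predator-prey model}

\subsection{Individual-based model}

We use the model of \cite{CCF}, with parameters $b,d,c,p,\beta,\delta,\gamma,\rho,m>0$ and $v,\vartheta\in(0,1)$. The mutation probabilities are $v_K=K^{-v}$ for prey and $\vartheta_K=K^{-m\vartheta}$ for predators. For $i\in\{0,1\}$, let $N_i^K$ and $H_i^K$ be the numbers of prey and predators of type $i$, and set
\[
Z^K=\bigl(N_0^K/K,\ N_1^K/K,\ H_0^K/K^m,\ H_1^K/K^m\bigr).
\]
For a state $z=(z_1,\dots,z_4)=(n_0,n_1,h_0,h_1)$, we write
\[
n=n_0+n_1,\quad h=h_0+h_1,\quad u=n_0-n_1,\quad w=h_0-h_1,\quad \beta_i=\beta+\rho n_i .
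\]
The coordinate $z_j$ jumps by $\pm\epsilon_j$ at rate $B_j^\pm(z)/\epsilon_j$, where $\epsilon_1=\epsilon_2=K^{-1}$, $\epsilon_3=\epsilon_4=K^{-m}$, and the functions $B^\pm_j$ are given in Table~\ref{tab}.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
\textbf{Coordinate} & \textbf{Births} $B^+$ & \textbf{Deaths} $B^-$\\ \hline
$n_i$ & $b(1-v_K)n_i+bv_Kn_{1-i}$ & $(d+cn+ph_i)n_i$\\ \hline
$h_i$ & $(1-\vartheta_K)\beta_ih_i+\vartheta_K\beta_{1-i}h_{1-i}$ & $(\delta+\gamma h)h_i$\\ \hline
\end{tabular}
\caption{Rescaled transition rates.}\label{tab}
\end{table}

With $\Delta_j^\pm f(z)=f(z\pm\epsilon_je_j)-f(z)$, the generator and the carr\'e du champ are
\[
\cL f=\sum_{j,\pm}\epsilon_j^{-1}B_j^\pm\,\Delta_j^\pm f,\qquad \Gamma f=\sum_{j,\pm}\epsilon_j^{-1}B_j^\pm\,(\Delta_j^\pm f)^2 .
\]
We also use the first order operator $\cD f=\sum_j(B_j^+-B_j^-)\partial_jf$. The strengths of noise and mutation are measured by
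\[
\epsilon=K^{-\ell},\quad \ell=1\wedge m,\qquad\text{and}\qquad \mu=K^{-\nu},\quad \nu=v\wedge m\vartheta .
\]
Note that $\nu<\ell$. Throughout, $C$ is a positive constant that does not depend on $K$ and may change from line to line, and \emph{w.h.p.} means with probability tending to $1$ as $K\to\infty$.

\subsection{Deterministic approximation}

Set $r=b-d$, $r'=\beta-\delta$, $\bar n=r/c$ and $\bar h=r'/\gamma$. On bounded time intervals, $Z^K$ is uniformly approximated in probability \cite[Lemma 2.1]{CCF} by the flow $\varphi_t$ of
\begin{equation}\label{ode}
\dot n_i=n_i(r-cn-ph_i),\qquad \dot h_i=h_i(r'-\gamma h+\rho n_i),\qquad i\in\{0,1\}.
\end{equation}
We always assume that $r>0$ and that
\begin{equation}\label{coex}
-\frac{\rho}{2\gamma}\,\bar n<\bar h<\frac{2c}{p}\,\bar n .
\end{equation}
This is the condition for \eqref{ode} to have a positive equilibrium $z^*=(n^*,n^*,h^*,h^*)$, determined by $2cn^*+ph^*=r$ and $2\gamma h^*-\rho n^*=r'$. Let $\xi=(\xi_1,\xi_2)=(n-2n^*,h-2h^*)$ and
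\[
V(z)=\frac1p\sum_{i}\Bigl(n_i-n^*-n^*\log\frac{n_i}{n^*}\Bigr)+\frac1\rho\sum_i\Bigl(h_i-h^*-h^*\log\frac{h_i}{h^*}\Bigr),
\]
with $V=\infty$ on the boundary of $\R_+^4$. Along positive solutions of \eqref{ode},
\begin{equation}\label{diss}
\dot V=-D,\qquad D=\frac cp\,\xi_1^2+\frac\gamma\rho\,\xi_2^2 .
\end{equation}
Although $D$ vanishes on a plane, its integral along the flow does not.

\begin{prop}\label{prop:diss}
For every compact set $\mathcal K\subset\R_+^4$ and every $g>0$,
\[
\inf\Bigl\{\int_0^1D(\varphi_tz)\,dt:\ z\in\mathcal K,\ V(z)\ge g\Bigr\}>0 .
\]
\end{prop}

The proof is in Appendix~\ref{app:diss}. To describe the oscillations, we introduce
\[
\zeta=\zeta_1+\ii\zeta_2=\frac{u}{\sqrt{pn^*}}+\ii\frac{w}{\sqrt{\rho h^*}},\qquad \omega=\sqrt{p\rho n^*h^*},
\]
and the \emph{squared amplitude}
\[
I(z)=\frac{|\zeta|^2}{4}=\frac{(n_0-n_1)^2}{4pn^*}+\frac{(h_0-h_1)^2}{4\rho h^*}.
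\]
With $F_1=-c\xi_1-\frac p2\xi_2$ and $F_2=\frac\rho2\xi_1-\gamma\xi_2$, system \eqref{ode} becomes
\begin{equation}\label{ode2}
\begin{aligned}
\dot\xi_1&=(2n^*+\xi_1)F_1-\tfrac p2uw,&\qquad \dot u&=uF_1-\tfrac p2(2n^*+\xi_1)w,\\
\dot\xi_2&=(2h^*+\xi_2)F_2+\tfrac\rho2uw,& \dot w&=wF_2+\tfrac\rho2(2h^*+\xi_2)u .
\end{aligned}
\end{equation}
Since $uw=\frac\omega2\Im\zeta^2$, the derivative along the flow can be written $L_0+L_1$. Here $L_0$ is the derivative along
\[
\dot\xi=-A\xi+\mathbf e\,\Im\zeta^2,\qquad \dot\zeta=\ii\omega\zeta,\qquad
A=\begin{pmatrix}2cn^*&pn^*\\-\rho h^*&2\gamma h^*\end{pmatrix},\qquad \mathbf e=\frac\omega4\begin{pmatrix}-p\\ \rho\end{pmatrix},
\]
while $L_1\xi$ is quadratic in $\xi$ and $L_1\zeta$ is real bilinear in $(\xi,\zeta)$. The eigenvalues of $A$ have positive real parts. We set
\[
\mathbf k=(A+2\ii\omega)^{-1}\mathbf e,\qquad \eta=\xi-\Im(\mathbf k\zeta^2),\qquad\text{so that}\qquad L_0\eta=-A\eta .
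\]
The linearised flow preserves $I$. The damping of $I$ appears at the next order, with coefficient
\begin{equation}\label{Lambda}
\Lambda=\frac{\omega^2}{2}\cdot\frac{cp\bigl[(2\gamma h^*+\rho n^*)^2+4\omega^2\bigr]+\gamma\rho\bigl[(2cn^*-ph^*)^2+4\omega^2\bigr]}{(4c\gamma n^*h^*-3\omega^2)^2+16\omega^2(cn^*+\gamma h^*)^2}>0 .
\end{equation}

\begin{prop}\label{prop:nf}
There is a real linear combination $I_4$ of the monomials $\xi_j\zeta_k\zeta_l$ and of the monomials of degree four in $(\zeta_1,\zeta_2)$ such that $L_1I+L_0I_4=-\Lambda I^2$.
\end{prop}

The proof is in Appendix~\ref{app:nf}.

\section{Limits at and beyond the mutation scale}

\subsection{The limit before the accumulation point}

The logarithmic exponents are
\[
X_i^K(t)=\frac{\log(1+N_i^K(t))}{\log K},\qquad Y_i^K(t)=\frac{\log(1+H_i^K(t))}{m\log K}.
\]
Removing the two values $\bar h=0$ and $\bar h=c\bar n/p$ splits the region \eqref{coex} into the cases A, B and D of \cite{CCF}. These are the cases in which invasions accumulate.

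\paragraph{Assumption (E).} The parameters are in case A, B or D. The state $Z^K(0)$ converges in probability to an equilibrium of \eqref{ode} in which exactly one prey type and one predator type are present. The initial exponents of the absent prey and of the absent predator converge in probability to constants in $(1-v,1)$ and $(1-\vartheta,1)$ respectively.

\medskip
Under (E), Definition 3.2 of \cite{CCF} constructs invasion times $0=s_0<s_1<\cdots$ with limit $\tau_*$, equilibria $\tilde z_k$ on the boundary of $\R_+^4$, and continuous piecewise affine functions $x_i,y_i:[0,\tau_*)\to[0,1]$. Their slopes are bounded. Each of the four functions equals $1$ at infinitely many of the times $s_k$, since each type either remains resident or invades repeatedly \cite[Section 3.3]{CCF}.

\begin{known}[Theorem 2 in \cite{CCF}]
Assume (E). For every $T<\tau_*$, the exponents $X_i^K(t\log K)$ and $Y_i^K(t\log K)$ converge in probability to $x_i(t)$ and $y_i(t)$, uniformly on $[0,T]$. For $t\in(s_k,s_{k+1})$, $Z^K(t\log K)$ converges in probability to $\tilde z_k$.
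\end{known}

\subsection{Main results}

We define the \emph{coexistence time} $T^K=T_1^K$, where
\[
T_g^K=\inf\{t\ge1:\ V(Z^K(t))\le g\},\qquad g\in(0,1].
\]

\begin{theo}\label{thm1}
Assume (E). Then $\tau_*<\infty$. Extend the limiting exponents by setting $x_i=y_i=1$ on $[\tau_*,\infty)$.
\begin{enumerate}[label=\roman*)]
\item In probability, $T^K/\log K\to\tau_*$, and for \emph{every} $T>0$,
\[
\sup_{t\le T}\ \sum_{i=0}^1\Bigl(|X_i^K(t\log K)-x_i(t)|+|Y_i^K(t\log K)-y_i(t)|\Bigr)\longrightarrow0 .
\]
\item For every $\alpha>0$ there is $\kappa>0$ such that, w.h.p.,
\[
|Z^K(t)-z^*|\le\alpha\qquad\text{for all } t\in\bigl[(\tau_*+\alpha)\log K,\ \exp(\kappa K^\ell)\bigr].
\]
\item In probability, locally uniformly in $t>\tau_*$,
\[
\log K\cdot I\bigl(Z^K(t\log K)\bigr)\longrightarrow\frac{1}{\Lambda\,(t-\tau_*)} .
\]
\end{enumerate}
\end{theo}

Theorem~\ref{thm1} is the only place where we use the limit theorem of \cite{CCF}. The next two results hold in the whole region \eqref{coex}, under a weaker assumption on the initial state.

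\paragraph{Assumption (G).} The state $Z^K(0)$ converges in probability to a deterministic point $z^0\in\R_+^4$ at which $n>0$, $h>0$ and $I>0$.

\medskip
The critical time scale will be $K^\chi$, where
\[
\chi=\nu\wedge\frac\ell2 .
\]

\begin{theo}\label{thm2}
Assume (G).
\begin{enumerate}[label=\roman*)]
\item There is $C$ such that $T^K\le C\log K$ w.h.p. For every $\alpha>0$ there are $C_\alpha,\kappa>0$ such that, w.h.p., $|Z^K(t)-z^*|\le\alpha$ for all $t\in[T^K+C_\alpha,\exp(\kappa K^\ell)]$.
\item If $a_K\to\infty$ and $a_K=o(K^\chi)$, then $a_K\,I\bigl(Z^K(T^K+ta_K)\bigr)\to1/(\Lambda t)$ in probability, locally uniformly in $t>0$.
\end{enumerate}
\end{theo}

To describe longer times, we set $\beta^*=\beta+\rho n^*$ and
\[
\lambda_K=2bv_K+2\beta^*\vartheta_K,\qquad \sigma_K=\frac{b}{pK}+\frac{\beta^*}{\rho K^m},\qquad
\lambda=\lim K^\chi\lambda_K,\qquad \sigma=\lim K^\ell\sigma_K .
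\]
Thus $\sigma>0$, and $\lambda>0$ if and only if $\nu\le\ell/2$.

\begin{defi}\label{def:Q}
Let $\Lambda',\lambda',\sigma'\ge0$ and $q\in[0,\infty]$. Let $S$ be the diffusion on $[0,1]$ started from $1/(1+q)$, with generator
\[
\cG f(x)=\bigl[\Lambda'(1-x)^2+\lambda'x(1-x)+\sigma'x^2(1-2x)\bigr]f'(x)+\sigma'x^3(1-x)f''(x).
\]
We call $Q=1/S-1$ the amplitude process with parameters $(\Lambda',\lambda',\sigma')$ started from $q$.
\end{defi}

The drift of $S$ is Lipschitz and points inwards. Its diffusion coefficient is $1/2$-H\"older and vanishes at both ends. Hence $S$ exists and is unique in law, by the Yamada-Watanabe theorem \cite[Section 5.2]{KS}. From a finite value, It\^o's formula gives
\begin{equation}\label{sde}
dQ=(\sigma'-\lambda'Q-\Lambda'Q^2)\,dt+\sqrt{2\sigma'Q}\,dW
\end{equation}
for a Brownian motion $W$, and $Q$ does not explode because its drift is at most $\sigma'$. If $q=\infty$ and $\Lambda'>0$, then $S$ cannot vanish on a whole interval, so that $Q(t)<\infty$ for all $t>0$.

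\begin{theo}\label{thm3}
Assume (G).
\begin{enumerate}[label=\roman*)]
\item The process $\bigl(K^\chi I(Z^K(tK^\chi))\bigr)_{t>0}$ converges in law, on compact subintervals of $(0,\infty)$, to the amplitude process with parameters $(\Lambda,\lambda,\sigma\mathbf 1_{\nu\ge\ell/2})$ started from infinity. For $\nu<\ell/2$, this limit is $t\mapsto\lambda/\bigl(\Lambda(e^{\lambda t}-1)\bigr)$.
\item There is $\kappa>0$ with the following property. If $K^\chi\log K\ll t_K\le\exp(\kappa K^\ell)$, then $K^{\ell-\chi}|Z^K(t_K)-z^*|^2$ is tight, and $K^{\ell-\chi}I(Z^K(t_K))$ converges in law to the probability measure $\pi$ on $\R_+$ with density proportional to
\[
\exp\Bigl(-\frac{\lambda}{\sigma}\,q-\frac{\Lambda}{2\sigma}\,\mathbf 1_{\nu\ge\ell/2}\;q^2\Bigr).
\]
\end{enumerate}
\end{theo}

There are therefore three long time regimes.
\begin{itemize}
\item If $\nu<\ell/2$, mutations balance the noise. The distance to $z^*$ is of order $K^{-(\ell-\nu)/2}$, and $\pi$ is an exponential law.
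\item If $\nu>\ell/2$, the nonlinear damping balances the noise. The distance is of order $K^{-\ell/4}$, and $\pi$ is a half-normal law.
\item If $\nu=\ell/2$, both effects contribute. The distance is of order $K^{-\ell/4}$, and $\pi$ is a truncated normal law.
\end{itemize}
In each regime the distance is much larger than the order $K^{-\ell/2}$ of the central limit theorem.

\begin{rem}
Under (G) alone, and in particular for $\bar h\in\{0,c\bar n/p\}$, we do not identify the limit of $T^K/\log K$. We do not consider the cases C, E and F of \cite{CCF}, in which there is no coexistence equilibrium.
\end{rem}

From now on, we write $Z$ for $Z^K$ and $T_g$ for $T_g^K$.

\section{Passage through the accumulation point}\label{sec:passage}

In this section we assume (G) and work on the time interval $[1,\log^2K]$. In pathwise statements, $o(1)$ denotes a quantity bounded by a deterministic null sequence, uniformly in the times involved. Since $\mu\log^2K\to0$, terms of order $\mu$ in a drift only contribute $o(1)$.

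From Table~\ref{tab}, we have on bounded subsets of $(0,\infty)^4$
\begin{align}
&\cD\log n=r-cn-\tfrac p2\bigl(h+\tfrac{uw}{n}\bigr),\qquad \cD\log h=r'-\gamma h+\tfrac\rho2\bigl(n+\tfrac{uw}{h}\bigr),\label{d1}\\
&\cD\log n_i\ge r-cn-ph_i+bv_K\tfrac{n}{n_i}-C\mu,\qquad \cD\log h_i\ge r'-\gamma h+\rho n_i+\beta\vartheta_K\tfrac{h}{h_i}-C\mu,\label{d2}\\
&|\cD(u/n)|\le C(h+\mu),\qquad |\cD(w/h)|\le C(n+\mu).\label{d3}
\end{align}
We will use \eqref{d1} together with $|uw/n|\le|w|\le h$ and $|uw/h|\le|u|\le n$. The first lemma states that mutations keep all populations large enough for their logarithms to follow their drifts.

\begin{lemma}\label{lem:path}
There is $C$ such that the following holds w.h.p.
\begin{enumerate}[label=\roman*)]
\item On $[1,\log^2K]$, we have $n,h\le C$, $n_i\ge v_K/C$ and $h_i\ge\vartheta_K/C$. Moreover $h\ge1/C$ if $\bar h>0$, and $n\ge1/C$ if $\bar h\le0$.
\item For $f$ among $z_j$, $\log z_j$, $\log n$, $\log h$, $u/n$, $w/h$, and for $1\le s\le t\le\log^2K$,
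\begin{equation}\label{path}
f(Z(t))-f(Z(s))=\int_s^t\cD f(Z(s'))\,ds'+o(1).
\end{equation}
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:path}. We work on the event of this lemma. Taking $f=z_j$ and applying Gronwall's lemma, we obtain for each fixed $T$
\begin{equation}\label{shadow}
Z(s+t)=\varphi_t(Z(s))+o(1),\qquad 0\le t\le T,\quad 1\le s\le\log^2K-T .
\end{equation}

\begin{lemma}\label{lem:descent}
For every $g\in(0,1]$ there is $C_g$ such that, w.h.p.,
\begin{align}
V(Z(t))&\le V(Z(s))+o(1)&&\text{for }1\le s\le t\le\log^2K,\label{mono}\\
T_g&\le s+C_g\bigl(1+V(Z(s))\bigr)&&\text{for }1\le s\le\tfrac12\log^2K.\label{time}
\end{align}
In particular, $T_g=O(\log K)$ and $T_g\le T^K+2C_g$ w.h.p.
\end{lemma}

\begin{proof}
The function $V$ is an affine combination of the $z_j$ and the $\log z_j$, with negative coefficients in front of the logarithms. By \eqref{diss} and \eqref{d2}, $\cD V\le-D+C\mu$. Hence \eqref{path} gives
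\[
V(Z(t))\le V(Z(s))-\int_s^tD(Z(s'))\,ds'+o(1),
\]
which implies \eqref{mono}. By \eqref{shadow} and Proposition~\ref{prop:diss}, there is $\alpha_g>0$ such that, for large $K$, $V(Z(t+1))\le V(Z(t))-\alpha_g$ whenever $V(Z(t))\ge g$. Since $V\ge0$, this can happen at most $V(Z(s))/\alpha_g$ times in a row after time $s$. Lemma~\ref{lem:path} gives $V(Z(s))\le C\log K$, so these steps take place before time $\log^2K$. This proves \eqref{time}. The last claims follow by taking $s=1$ and $s=T^K$.
\end{proof}

Inequality \eqref{time} is the estimate that was missing in \cite{CCF}: if all exponents are within $\alpha$ of $1$, the process reaches a neighbourhood of $z^*$ in a time $O(1+\alpha\log K)$. We next show that it still oscillates when it gets there.

\begin{lemma}\label{lem:asym}
For every $g\in(0,1]$ there is $\alpha_g>0$ such that $I(Z(T_g))\ge\alpha_g$ w.h.p.
\end{lemma}

\begin{proof}
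By \eqref{ode2}, $|\dot\zeta|\le C|\zeta|$ on bounded sets. Hence $Z(1)$ converges to a point $\varphi_1z^0$ at which $n$, $h$ and $I$ are still positive.

\smallskip\noindent\textbf{Step 1: A species can be rare only if the other one is unbalanced.}
We claim that for some $\alpha_1>0$,
\begin{equation}\label{barrier}
n+|w|\ge\alpha_1\quad\text{and}\quad h+|u|\ge\alpha_1\qquad\text{on }[1,\log^2K].
\end{equation}
Suppose first that $\bar h>0$. Then $1/C\le h\le C$, so it is enough to bound $\phi=n+|w/h|$ from below. By \eqref{d1}, the function $f=\log n-\frac{p}{2\gamma}\log h$ satisfies
\[
\cD f\ge r-p\bar h/2-C\phi ,
\]
and $r-p\bar h/2>0$ by \eqref{coex}. Choose $\alpha>0$ so small that $\cD f\ge\alpha$ whenever $\phi\le\alpha$, and that $\phi>\alpha$ at time $1$ w.h.p.

Suppose that $\phi(t)<\alpha$, and let $t'=\sup\{s\le t:\phi(s)\ge\alpha\}$. The jumps of $\phi$ are $o(1)$, so $\phi(t')\ge\alpha-o(1)$. Applying \eqref{path} to $f$ and using the bounds on $h$, we get
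\[
n(s)\le Cn(t)e^{-\alpha(t-s)},\qquad s\in[t',t].
\]
By \eqref{d3} and \eqref{path}, the variation of $w/h$ between $t'$ and $t$ is then at most $Cn(t)/\alpha+o(1)$. Therefore $\alpha\le C(1+1/\alpha)\phi(t)+o(1)$, which gives \eqref{barrier}.

If $\bar h\le0$, then $1/C\le n\le C$. We use the same argument with $\phi=h+|u/n|$ and $f=\log h+\frac{\rho}{2c}\log n$. Now $\cD f\ge r'+\rho\bar n/2-C\phi$, and $r'+\rho\bar n/2>0$ by \eqref{coex}.

\smallskip\noindent\textbf{Step 2: Conclusion.}
Choose $\alpha_2\le\alpha_1/4$ such that $|u|+|w|>\alpha_2$ at time $1$ w.h.p. Let $t_1$ be the first time after $1$ at which $|u|+|w|\le\alpha_2$. If $t_1>T_g$, there is nothing to prove. Otherwise, \eqref{barrier} shows that all four coordinates of $Z(t_1)$ are at least $\alpha_1/4$, so $V(Z(t_1))\le C$. By \eqref{time}, $T_g-t_1$ is bounded by a constant depending on $g$. At time $t_1$ we have $|u|+|w|\ge\alpha_2-o(1)$, and $|\zeta|$ decreases at most exponentially along the flow. We conclude with \eqref{shadow}.
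\end{proof}

\section{Behaviour near the coexistence equilibrium}

\subsection{Stability on exponential time scales}

We write $\varpi=|z-z^*|+\mu$ and $\sigma_K^-=\frac{b}{pK}-\frac{\beta^*}{\rho K^m}$. The following lemma provides a corrected amplitude $J$ and a strict local Lyapunov function $G$.

\begin{lemma}\label{lem:gen}
There are $\alpha_0>0$ and polynomials $J$, $G$, with coefficients depending on $K$ but bounded, such that for large $K$ and $|z-z^*|\le2\alpha_0$,
\begin{align}
&J=I\,(1+O(\varpi)),\qquad I/2\le J\le2I,\qquad |\Delta_j^\pm J|\le C\epsilon_j(|\zeta|+\epsilon),\label{J0}\\
&\cL J=\sigma_K-\lambda_KI-\Lambda I^2+O\bigl(I|\eta|^2+\varpi(I^2+\mu I+\epsilon)\bigr),\label{J1}\\
&\Gamma J=2\sigma_KI+\tfrac12\sigma_K^-\Re\zeta^2+O(\epsilon\varpi I+\epsilon^2),\label{J2}\\
&C^{-1}|z-z^*|^2\le G\le C|z-z^*|^2,\qquad \cL G\le-C^{-1}\bigl(|\eta|^2+G^2+\mu G\bigr)+C\epsilon .\label{G}
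\end{align}
\end{lemma}

The proof is in Appendix~\ref{app:gen}. Let $\cU$ be the ball of radius $\alpha_0$ around $z^*$, and let $\tau$ be the exit time of $Z$ from $\cU$.

\begin{lemma}\label{lem:stab}
\begin{enumerate}[label=\roman*)]
\item For every small $g>0$ there is $\kappa>0$ such that, uniformly over initial states in $\cU\cap\{G\le g\}$, the process stays in $\cU\cap\{G\le2g\}$ until time $\exp(\kappa K^\ell)$ w.h.p.
\item For all $z\in\cU$ and $t\ge0$, $\ \E_z[G(Z(t))\mathbf 1_{t<\tau}]\le Ce^{-t/(CK^\chi)}+CK^{\chi-\ell}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f=e^{\alpha G/\epsilon}$ with $\alpha\in(0,1]$. Since $|\Delta_j^\pm G|\le C\epsilon_j$, we have on $\cU$
\[
\cL f\le\frac\alpha\epsilon f\,(\cL G+C\alpha)\le\frac\alpha\epsilon f\,(-G^2/C+C\epsilon+C\alpha).
\]
For $\alpha$ small depending on $g$, and $K$ large, this is negative where $G\ge g$. Elsewhere it is at most $C\epsilon^{-1}e^{\alpha g/\epsilon}$. If $g$ is small, the process cannot leave $\cU$ before $G$ exceeds $2g$. By Dynkin's formula, $G$ exceeds $2g$ before time $t$ with probability at most $e^{-\alpha g/\epsilon}(1+Ct/\epsilon)$. This proves i) with $\kappa=\alpha g/2$.

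For ii), note that $G^2\ge\epsilon^{1/2}G-\epsilon$ and $\mu\vee\epsilon^{1/2}=K^{-\chi}$. Hence $\cL G\le-G/(CK^\chi)+C\epsilon$ on $\cU$. It remains to apply Dynkin's formula to $e^{t/(CK^\chi)}G(Z(t))$ stopped at $\tau$, and to use $G\ge0$.
\end{proof}

\subsection{Convergence of the amplitude}

One averaging result will cover all the time scales of Theorems~\ref{thm2} and~\ref{thm3}.

\begin{prop}\label{prop:avg}
Let $a=a_K\to\infty$ and $\theta=\theta_K>0$ be such that the limits
\[
\Lambda'=\lim a\theta\Lambda,\qquad \lambda'=\lim a\lambda_K,\qquad \sigma'=\lim a\sigma_K/\theta
\]
exist and are finite. Start $Z$ from states $z_K\to z^*$ such that $I(z_K)/\theta\to q\in[0,\infty]$. Then
\[
S^K(t)=\bigl(1+I(Z(at))/\theta\bigr)^{-1}
\]
converges in law, on compact time intervals, to the diffusion $S$ of Definition~\ref{def:Q}.
\end{prop}

\begin{proof}
The quantities $a\theta$, $a\mu$ and $a\epsilon/\theta$ are bounded. Consequently $\theta$, $\epsilon/\theta$ and $a\epsilon$ tend to $0$. Fix $T>0$.

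\smallskip\noindent\textbf{Step 1: Localisation.}
By \eqref{G}, the process $G(Z(t\wedge\tau))+C\epsilon(aT-t\wedge\tau)$ is a nonnegative supermartingale on $[0,aT]$. Its initial value tends to $0$. The maximal inequality shows that $\sup_{t\le aT\wedge\tau}G(Z(t))\to0$ in probability, so that $\tau>aT$ w.h.p. Using also Dynkin's formula and \eqref{G}, we obtain
\begin{equation}\label{local}
\E\Bigl[\sup_{t\le aT\wedge\tau}\varpi(Z(t))\Bigr]\to0,\qquad \E\Bigl[\int_0^{aT\wedge\tau}|\eta(Z(t))|^2dt\Bigr]\le CG(z_K)+C\epsilon aT\to0 .
\end{equation}

\smallskip\noindent\textbf{Step 2: Expansion of the generator.}
Let $f$ be a polynomial and $\Phi(y)=f(1/(1+y))$. Then $|\Phi^{(k)}(y)|\le C(1+y)^{-k-1}$ for $1\le k\le4$. We work on $\cU$ and write $y=I/\theta$. By \eqref{J0},
\[
\Phi^{(k)}(J/\theta)=\Phi^{(k)}(y)+O\bigl(\varpi(1+y)^{-k-1}\bigr),\qquad |\Delta_j^\pm J|/\theta\le C\epsilon_j\theta^{-1/2}(1+y)^{1/2}.
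\]
In particular, a jump changes $1+J/\theta$ by a factor $1+o(1)$. Taylor's formula gives
\[
a\cL[\Phi(J/\theta)]=\frac a\theta\,\Phi'(J/\theta)\,\cL J+\frac{a}{2\theta^2}\,\Phi''(J/\theta)\,\Gamma J+O(a\epsilon^2\theta^{-3/2}),
\]
and the last term tends to $0$. The error in \eqref{J1} contributes at most
\[
\frac{Ca}{\theta(1+y)^2}\bigl(I|\eta|^2+\varpi(I^2+\mu I+\epsilon)\bigr)\le Ca|\eta|^2+C\varpi\,(a\theta+a\mu+a\epsilon/\theta).
\]
The error in \eqref{J2} contributes at most $C(a\epsilon/\theta)(\varpi+\epsilon/\theta)$. A change of variables shows that
\[
(\sigma'-\lambda'y-\Lambda'y^2)\Phi'(y)+\sigma'y\Phi''(y)=\cG f\bigl(1/(1+y)\bigr).
\]
Therefore, uniformly on $\cU$,
\begin{equation}\label{expand}
a\cL[\Phi(J/\theta)]=\cG f\Bigl(\frac1{1+y}\Bigr)+\frac{a\sigma_K^-}{4\theta}\,\Phi''(y)\frac{\Re\zeta^2}{\theta}+O(\varpi+a|\eta|^2)+o(1).
\end{equation}

\smallskip\noindent\textbf{Step 3: Removing the oscillating term.}
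Set $\psi(\zeta)=\Phi''(|\zeta|^2/4)\Im\zeta^2$. The functions $\psi$, $|\zeta||\nabla\psi|$ and $\nabla^2\psi$ are bounded. Since $\cD\zeta=\ii\omega\zeta+O(\varpi|\zeta|)$, we have
\[
\cL[\psi(\zeta/\sqrt\theta)]=2\omega\,\Phi''(y)\frac{\Re\zeta^2}{\theta}+O(\varpi+\epsilon/\theta).
\]
Consider the perturbed test function
\[
f_K=\Phi(J/\theta)-\frac{\sigma_K^-}{8\omega\theta}\,\psi(\zeta/\sqrt\theta).
\]
As $|\sigma_K^-|\le C\epsilon$, we deduce from \eqref{expand} that
\[
f_K=f\Bigl(\frac1{1+y}\Bigr)+O(\varpi)+o(1),\qquad a\cL f_K=\cG f\Bigl(\frac1{1+y}\Bigr)+O(\varpi+a|\eta|^2)+o(1).
\]
By \eqref{local} and Step 1, the process
\[
f(S^K(t))-f(S^K(0))-\int_0^t\cG f(S^K(s))\,ds
\]
thus differs from a martingale by a term whose supremum on $[0,T]$ tends to $0$ in $L^1$.

\smallskip\noindent\textbf{Step 4: Conclusion.}
Take $f(x)=x$ and $f(x)=x^2$. For stopping times $t_1\le t_2\le(t_1+s)\wedge T$, we get $\E[(S^K(t_2)-S^K(t_1))^2]\le Cs+o(1)$. Hence $(S^K)$ is tight, by Aldous' criterion \cite{Ald}. Its jumps are $O(\epsilon\theta^{-1/2})$, so every limit point is continuous. Every limit point solves the martingale problem for $\cG$ on polynomials, and is therefore a weak solution of the equation defining $S$. Uniqueness in law ends the proof.
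\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{thm2}}

Lemma~\ref{lem:descent} gives $T^K\le C\log K$ and $T_g\le T^K+2C_g$ w.h.p. The sets $\{V\le g\}$ shrink to $z^*$ as $g\to0$. Point i) thus follows from the strong Markov property at $T_g$, for $g$ small, and from Lemma~\ref{lem:stab}~i).

For ii), let $a=a_K\to\infty$. By Lemmas~\ref{lem:descent} and~\ref{lem:asym} and a diagonal argument, there is a sequence $g_K\to0$ such that the stopping time $T'=T_{g_K}$ satisfies, w.h.p.,
\begin{equation}\label{restart}
T^K\le T'\le T^K+\sqrt a,\qquad V(Z(T'))\le g_K,\qquad a\,I(Z(T'))\ge\sqrt a .
\end{equation}
We restart the process at $T'$ and apply Proposition~\ref{prop:avg} with $\theta=1/a$ and $q=\infty$. As $a=o(K^\chi)$, the limiting parameters are $(\Lambda,0,0)$, for which $Q(t)=1/(\Lambda t)$. This limit is continuous on $(0,\infty)$ and $T'-T^K=o(a)$, so we may replace $T'$ by $T^K$.\qed

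\subsection{Proof of Theorem~\ref{thm1}}

Assumption (E) implies (G), so that Section~\ref{sec:passage} applies.

\smallskip\noindent\textbf{Step 1: Lower bound on the coexistence time.}
Let $t_0\in(s_k,s_{k+1})$. Since $Z(t_0\log K)$ converges to a boundary point, $V(Z(t_0\log K))\to\infty$ in probability. By \eqref{mono}, $V(Z)\le1+o(1)$ on $[T^K,\log^2K]$. Hence $T^K>t_0\log K$ w.h.p. As $T^K\le C\log K$ w.h.p., we obtain $\tau_*<\infty$.

The limiting exponents are Lipschitz, and each equals $1$ along a sequence of times tending to $\tau_*$. Therefore
\[
\Delta(t_0):=\sup_{t_0\le t<\tau_*}\ \max_i\ \max\{1-x_i(t),\,1-y_i(t)\}\longrightarrow0\qquad\text{as }t_0\uparrow\tau_* .
\]

\smallskip\noindent\textbf{Step 2: Upper bound and convergence of the exponents.}
By Lemma~\ref{lem:path}, w.h.p. on $[1,\log^2K]$, all exponents are at most $1+C/\log K$, and
\begin{equation}\label{Vexp}
V(Z)=\Bigl(\frac{n^*}{p}\sum_i(1-X_i^K)+\frac{mh^*}{\rho}\sum_i(1-Y_i^K)\Bigr)\log K+O(1).
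\end{equation}
The convergence of the exponents at time $t_0$ gives $V(Z(t_0\log K))\le(C\Delta(t_0)+o(1))\log K$ w.h.p. By \eqref{time},
\[
T^K\le\bigl(t_0+C\Delta(t_0)+o(1)\bigr)\log K\qquad\text{w.h.p.}
\]
By \eqref{mono} and \eqref{Vexp}, all exponents stay within $C\Delta(t_0)+o(1)$ of $1$ on $[t_0\log K,\log^2K]$. On $[0,t_0\log K]$ they converge uniformly by the theorem of \cite{CCF}. The constant $C$ does not depend on $t_0$, so letting $t_0\uparrow\tau_*$ proves i).

Points ii) and iii) now follow from Theorem~\ref{thm2}, with $a_K=\log K$.\qed

\subsection{Proof of Theorem~\ref{thm3}}

For i), we use \eqref{restart} with $a=K^\chi$, and Proposition~\ref{prop:avg} with $\theta=K^{-\chi}$ and $q=\infty$. The limiting parameters are $(\Lambda,\lambda,\sigma\mathbf 1_{\nu\ge\ell/2})$. The time shift is negligible because $T'=o(K^\chi)$ w.h.p.

For ii), we take $a=K^\chi$ and $\theta=K^{\chi-\ell}$. The limiting parameters are now $(\Lambda',\lambda,\sigma)$ with $\Lambda'=\Lambda\mathbf 1_{\nu\ge\ell/2}$. Note that $\lambda+\Lambda'>0$.

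\smallskip\noindent\textbf{Step 1: Tightness.}
Fix a small $g>0$, let $T\ge0$, and set $t_K'=t_K-TK^\chi$. We apply both parts of Lemma~\ref{lem:stab} from time $T_g$, which is $O(\log K)$ w.h.p. Since $t'_K\gg K^\chi\log K$, Markov's inequality gives
\begin{equation}\label{tight}
\limsup_{K\to\infty}\P\bigl(|Z(t_K')-z^*|^2>L\theta\bigr)\le C/L\qquad\text{for all }L>0,
\end{equation}
where $C$ does not depend on $T$. The case $T=0$ is the claimed tightness.

\smallskip\noindent\textbf{Step 2: Ergodicity of the amplitude process.}
From a finite value, $Q$ has the same law as $|X|^2$, where $X$ is the planar diffusion
\[
dX=-\tfrac12(\lambda+\Lambda'|X|^2)X\,dt+\sqrt{\sigma/2}\,dW .
\]
Indeed, $|X|^2$ solves \eqref{sde} by It\^o's formula. The diffusion $X$ is of gradient type, with invariant density proportional to $\exp\bigl(-(\lambda|x|^2+\Lambda'|x|^4/2)/\sigma\bigr)$. The image of this law under $x\mapsto|x|^2$ is $\pi$. Two solutions driven by the same noise satisfy
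\[
\frac{d}{dt}|X-X'|^2\le-\lambda|X-X'|^2-\frac{\Lambda'}4|X-X'|^4 .
\]
Taking $X'$ stationary, we see that $\E_q[f(Q(T))]\to\pi(f)$ as $T\to\infty$ for every bounded continuous $f$, uniformly for $q$ in compact sets.

\smallskip\noindent\textbf{Step 3: Conclusion.}
From any sequence of states with $|z_K-z^*|^2\le L\theta$, one can extract a subsequence along which $I(z_K)/\theta$ converges to some $q\le CL$. The Markov property at $t'_K$, Proposition~\ref{prop:avg} and \eqref{tight} therefore give
\[
\limsup_{K\to\infty}\bigl|\E[f(I(Z(t_K))/\theta)]-\pi(f)\bigr|\le\frac{C\|f\|_\infty}{L}+\sup_{q\le CL}\bigl|\E_q[f(Q(T))]-\pi(f)\bigr| .
\]
We let $T\to\infty$, and then $L\to\infty$.\qed

\appendix

\section{Proofs for the dynamical system}

\subsection{Proof of Proposition~\ref{prop:diss}}\label{app:diss}

The map $z\mapsto\int_0^1D(\varphi_tz)\,dt$ is continuous on the closed orthant. The set $\mathcal K\cap\{V\ge g\}$ is compact and does not contain $z^*$. It is thus enough to show that the integral vanishes only at $z^*$.

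If it vanishes, then $\xi=0$ on $[0,1]$. By \eqref{ode2}, $uw=0$ and $\dot\zeta=\ii\omega\zeta$ on this interval. Hence $\Im\bigl(\zeta(0)^2e^{2\ii\omega t}\bigr)=0$ for all $t\in[0,1]$, which forces $\zeta(0)=0$. So $z=z^*$.\qed

\subsection{Proof of Proposition~\ref{prop:nf}}\label{app:nf}

We give weight $1$ to $\zeta$ and weight $2$ to $\xi$. Then $L_0$ preserves the weight and $L_1$ raises it by $2$. Near $z^*$, the function $V$ is analytic, even in $\zeta$, and has no linear term. Its expansion is $V=I+V_4+\cdots$, where $V_4$ has weight $4$. The terms of weight $4$ in \eqref{diss} give
\[
L_0V_4+L_1I=-D .
\]
Let $\langle\cdot\rangle$ denote the average over a circle $\{\eta=0,\ |\zeta|=\text{const}\}$. This circle is a periodic orbit of $L_0$, so $\langle L_0V_4\rangle=0$. On it, $\xi=\Im(\mathbf k\zeta^2)$. Hence
\[
\langle L_1I\rangle=-\langle D\rangle=-8\Bigl(\frac cp|\mathbf k_1|^2+\frac\gamma\rho|\mathbf k_2|^2\Bigr)I^2 .
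\]
Inverting $A+2\ii\omega$, we find
\[
\mathbf k=\frac{\omega}{4\bigl(4c\gamma n^*h^*-3\omega^2+4\ii\omega(cn^*+\gamma h^*)\bigr)}\begin{pmatrix}-p\,(2\gamma h^*+\rho n^*+2\ii\omega)\\ \rho\,(2cn^*-ph^*+2\ii\omega)\end{pmatrix},
\]
so that $\langle L_1I\rangle=-\Lambda I^2$ with $\Lambda$ given by \eqref{Lambda}.

In the coordinates $(\eta,\zeta)$, the polynomial $L_1I+\Lambda I^2$ belongs to $E_1\oplus E_0$, where $E_1$ is spanned by the $\eta_j\zeta^k\bar\zeta^{2-k}$ and $E_0$ by the $\zeta^k\bar\zeta^{4-k}$. Both spaces are invariant under $L_0$. On $E_1$, the eigenvalues of $L_0$ have the same real parts as those of $-A$, so $L_0$ is invertible. On $E_0$, the range of $L_0$ consists of the polynomials with zero average. Hence $L_0I_4=-L_1I-\Lambda I^2$ has a solution in $E_1\oplus E_0$, and its real part has the required form.\qed

\section{Proofs for the stochastic process}

\subsection{Proof of Lemma~\ref{lem:path}}\label{app:path}

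\textbf{Step 1: The state at time $1$.}
By the deterministic approximation, $1/C\le n,h\le C$ on $[0,1]$ w.h.p. As long as this holds, each prey type receives births at rate at least $bv_KKn\ge K^{1-v}/C$, and its individuals die at rate at most $C$. So $N_i^K$ dominates an immigration-death process started from $0$, whose value at time $1$ is a Poisson variable with mean of order $K^{1-v}$. The same argument applies to predators. Thus $n_i\ge v_K/C$ and $h_i\ge\vartheta_K/C$ at time $1$ w.h.p.

\smallskip\noindent\textbf{Step 2: Martingale estimates.}
Choose
\[
R_1>1+\max\{n(\varphi_1z^0),\bar n\},\qquad R_2>1+\max\{h(\varphi_1z^0),(r'+\rho R_1)/\gamma\}.
\]
Let $\tau_0$ be the first time after $1$ at which $n>R_1$, or $h>R_2$, or some $n_i<v_K/\log K$, or some $h_i<\vartheta_K/\log K$. Set $\tau_1=\tau_0\wedge\log^2K$. On $[1,\tau_0)$, each population has at least $K^\iota$ individuals, for some $\iota>0$, and it jumps at a rate at most $C\log K$ times its size.

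The functions $f$ in the statement have bounded first and second derivatives with respect to the variables $\log z_j$, on bounded sets of $z$. If the $j$-th population has size $N$, it follows that $\Delta_j^\pm f=\pm\epsilon_j\partial_jf+O(N^{-2})$ and $\Delta_j^\pm f=O(N^{-1})$. Hence $\cL f-\cD f$ and $\Gamma f$ are $O(K^{-\iota}\log K)$ on $[1,\tau_0)$. By Doob's inequality, \eqref{path} holds on $[1,\tau_1]$ w.h.p.

We will use the following consequence. Let $f$ be a linear combination of these functions and $f_0$ a level, possibly depending on $K$. Suppose that $\cD f\ge-C\mu$ at all states visited during $[1,\tau_1)$ at which $f\le f_0$. Applying \eqref{path} from the last passage above $f_0$, or from time $1$, we get
\begin{equation}\label{principle}
f(Z(t))\ge\min\{f_0,f(Z(1))\}-o(1),\qquad t\in[1,\tau_1].
\end{equation}

\smallskip\noindent\textbf{Step 3: Total population sizes.}
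By \eqref{d1}, $\cD\log n\le r-cn$ and $\cD\log h\le r'+\rho R_1-\gamma h$. Applying \eqref{principle} to $-\log n$ and $-\log h$ gives $n\le R_1-1/2$ and $h\le R_2-1/2$ on $[1,\tau_1]$.

If $\bar h>0$, then $\cD\log h\ge r'-\gamma h$, and \eqref{principle} gives $h\ge1/C$. If $\bar h\le0$, we take $f=\log n-kh$ with $k=p^2/(2\gamma r)$. Then
\[
\cD f\ge r-cn-ph+k\gamma h^2-k\rho nh\ge r/2-Cn .
\]
Since $f=\log n+O(1)$, \eqref{principle} gives $n\ge1/C$.

\smallskip\noindent\textbf{Step 4: Sizes of the types.}
Suppose that $\bar h>0$. By \eqref{d2}, $\cD\log h_i\ge-C+\vartheta_K/(Ch_i)$, so \eqref{principle} gives $h_i\ge\vartheta_K/C$. For the prey, we take $f=\log(n_0n_1)-\frac p\gamma\log h$. By \eqref{d1} and \eqref{d2},
\[
\cD f\ge(2r-p\bar h)-Cn+\frac{bv_K}{n_0n_1}\,n^2-C\mu .
\]
We have $2r-p\bar h>0$ by \eqref{coex}. The first three terms therefore have a nonnegative sum, whatever the value of $n$, once $n_0n_1/v_K$ is smaller than a suitable constant. Moreover $f=\log(n_0n_1)+O(1)$, and $n_0n_1\ge v_K/C$ at time $1$. Hence \eqref{principle} gives $n_0n_1\ge v_K/C$, and so $n_i\ge v_K/C$.

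If $\bar h\le0$, then $\cD\log n_i\ge-C+v_K/(Cn_i)$, which gives $n_i\ge v_K/C$. For the predators, we argue as above with $f=\log(h_0h_1)+\frac\rho c\log n$, for which
\[
\cD f\ge(2r'+\rho\bar n)-Ch+\frac{\beta\vartheta_K}{h_0h_1}\,h^2-C\mu ,
\]
and $2r'+\rho\bar n>0$ by \eqref{coex}.

All these bounds hold on the closed interval $[1,\tau_1]$. For large $K$, they rule out $\tau_0\le\log^2K$. This proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:gen}}\label{app:gen}

\textbf{Step 1: Construction of $J$.}
We write $\cD=L_0+L_1+M$, where the mutation part $M$ satisfies
\[
M\xi=0,\qquad Mu=-2bv_Ku,\qquad Mw=-2\vartheta_K(\beta^*w+\rho h^*u)+O(\mu|\xi||\zeta|).
\]
Therefore
\[
MI=-bv_K\zeta_1^2-\beta^*\vartheta_K\zeta_2^2-\vartheta_K\omega\zeta_1\zeta_2+O(\mu|\xi|I).
\]
The quadratic form on the right has circular average $-\lambda_KI$. So there is a quadratic form $I_2$ in $\zeta$, with coefficients of order $\mu$, such that $MI+L_0I_2=-\lambda_KI+O(\mu|\xi|I)$. We set
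\[
J=I+I_4+I_2 .
\]
From the form of $I_4$, we have
\[
J=I(1+O(\varpi)),\qquad \partial_jJ=\partial_jI+O(\varpi|\zeta|),\qquad \partial_j^2J=\partial_j^2I+O(\varpi).
\]
This proves \eqref{J0} if $\alpha_0$ is small.

\smallskip\noindent\textbf{Step 2: Drift and variance of $J$.}
Since $|\xi|\le|\eta|+CI$,
\[
L_1I_4=O(I|\xi|^2+I^2|\xi|)=O(I|\eta|^2+\varpi I^2).
\]
The terms $MI_4$, $L_1I_2$ and $MI_2$ are $O(\varpi\mu I)$, and $L_0I=0$. By Proposition~\ref{prop:nf},
\[
\cD J=-\Lambda I^2-\lambda_KI+O\bigl(I|\eta|^2+\varpi(I^2+\mu I)\bigr).
\]
Next, $B_j^++B_j^-$ equals $2bn^*+O(\varpi)$ for prey and $2\beta^*h^*+O(\varpi)$ for predators. We also have
\[
(\partial_{n_i}I)^2=\frac{\zeta_1^2}{4pn^*},\qquad \partial_{n_i}^2I=\frac1{2pn^*},\qquad (\partial_{h_i}I)^2=\frac{\zeta_2^2}{4\rho h^*},\qquad \partial_{h_i}^2I=\frac1{2\rho h^*}.
\]
Taylor's formula and $\epsilon\le\mu\le\varpi$ yield
\[
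\cL J-\cD J=\sigma_K+O(\varpi\epsilon),\qquad \Gamma J=\frac{b}{pK}\,\zeta_1^2+\frac{\beta^*}{\rho K^m}\,\zeta_2^2+O(\epsilon\varpi I+\epsilon^2).
\]
This proves \eqref{J1} and \eqref{J2}.

\smallskip\noindent\textbf{Step 3: Construction of $G$.}
Let $\Pi$ be the positive definite solution of $A^\top\Pi+\Pi A=\mathrm{Id}$, and $\Theta=\eta^\top\Pi\eta$. Then $L_0\Theta=-|\eta|^2$. As $L_1\eta=O(|\eta|^2+I^2)$ and $M\eta=O(\mu I)$, we get
\[
\cL\Theta=-|\eta|^2+O\bigl(\varpi(|\eta|^2+I^2+\mu I)+\epsilon\bigr).
\]
We set $G=J+\Theta$. Near $z^*$, $G$ is comparable to $I+|\eta|^2$, and hence to $|z-z^*|^2$. Adding \eqref{J1} and using $\lambda_K\ge\mu/C$, we obtain for $\alpha_0$ small and $K$ large
\[
\cL G\le-C^{-1}\bigl(|\eta|^2+I^2+\mu I\bigr)+C\epsilon .
\]
Since $G^2+\mu G\le C(|\eta|^2+I^2+\mu I)$, this gives \eqref{G}.\qed

\end{document}
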